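\documentclass[journal,letterpaper,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bftau}{\boldsymbol{\tau}}
\newcommand{\lmax}{L_{\max}}
\newcommand{\hole}{{\ast}}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{Adversarial Torn-paper Codes\\ from a Fixed Template}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adversarial torn-paper channel cuts $k$ strings of length $n$ into
pieces of length at least $a\log(nk)$ and returns the pieces in no
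order. Bar-Lev, Marcovich, Yaakobi and Yehezkeally proved that, for
$a>1$ and $\log k=o(n)$, the optimal asymptotic rate is $1-1/a$, and
that it is attained with linear-time encoding and decoding. We give a
short, self-contained proof of this theorem. Our encoder copies the
message, unchanged, into the holes of a fixed template. The template
holds an ordinary counter whose digits are nonzero words scattered
among the holes, so the counter both locates a piece and prevents the
message from imitating a marker. Neither a run-length-limited encoder
nor a Gray code is needed. For a single string, the second-order term
in the rate also improves, from $O(1/\sqrt{\log n})$ to
$O(\log\log n/\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

DNA can hold a great deal of data in little space and for a long
time~\cite{Church,Goldman}. Its molecules may break, however, and the
fragments are then read with no record of where they came from. The
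\emph{torn-paper channel} of Shomorony and Vahid~\cite{ShoVah} models
this by cutting a string at random places and shuffling the pieces.
Recent codes for that probabilistic model are given
in~\cite{LiuRavA,LiuRavB,XuWang}.

Bar-Lev, Marcovich, Yaakobi and Yehezkeally~\cite{BMYY} introduced the
worst-case model, in which an adversary chooses the cuts subject to
bounds on the lengths of the pieces. Their main result concerns $k$
strings of length $n$, where $\log k=o(n)$, and minimum piece length
$\lceil a\log(nk)\rceil$, where $a>1$. It states that rate
$1-1/a-o(1)$ is attained with linear-time encoding and decoding, that
no higher asymptotic rate is possible, and that for $k=1$ redundancy
\begin{equation}\label{eq:old}
  \frac{n}{a}\left(1+\frac{2+o(1)}{\sqrt{\log n}}\right)
\end{equation}
suffices~\cite[Cor.~2 and Ths.~14, 18, 19]{BMYY}. The result was later
extended to overlapping pieces~\cite{YBMY} and to overlapping noisy
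pieces~\cite{WSG}.

The purpose of this paper is to prove that result more simply. As
in~\cite{BMYY}, a codeword consists of blocks, each with a marker (a
long run of zeros) and an index. The difficulty is to keep the marker
from appearing elsewhere, and in~\cite{BMYY} both the data and the
index are encoded for this purpose. We observe that the index can do
this job by itself. It already occupies about a $1/a$ fraction of the
block. If it is written with short nonzero words as digits, and these
are spread evenly through the block, then they interrupt every long
run of zeros, whatever the data between them. The construction then
rests on two short lemmas and uses no outside coding result.

The paper is arranged as follows. Section~\ref{sec:def} defines the
channel and proves the upper bound on the rate.
Section~\ref{sec:cons} reviews the closest constructions and then
presents and analyzes ours, for all $k$ at once.
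Section~\ref{sec:conc} contains closing remarks.

\section{Definitions and Preliminaries}\label{sec:def}

Write $[r]=\{0,1,\ldots,r-1\}$. The alphabet is $\Sigma=[q]$ for a
fixed $q\geq2$, and logarithms are to base $q$. Concatenation is
denoted by $\circ$. A \emph{segment} of a string is a contiguous
substring, and its \emph{location} is the number of symbols before it.

Let $\cX_{n,k}$ be the family of multisets of $k$ strings from
$\Sigma^n$, called \emph{strands}, and put $N=nk$. Since
$q^N/k!\leq|\cX_{n,k}|\leq q^N$,
\begin{equation}\label{eq:space}
  N-k\log k\leq\log|\cX_{n,k}|\leq N .
\end{equation}
The \emph{rate} and \emph{redundancy} of $\cC\subseteq\cX_{n,k}$ are
\[
  R(\cC)=\frac{\log|\cC|}{\log|\cX_{n,k}|},\qquad
  \red(\cC)=\log\frac{|\cX_{n,k}|}{|\cC|}.
\]

Let $L\leq\lmax$. An \emph{$(L,\lmax)$-segmentation} of
$S\in\cX_{n,k}$ is a multiset obtained by cutting every strand of $S$
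into consecutive segments of length at most $\lmax$, where each
segment other than the last one of its strand has length at least $L$.
We call $\cC$ an \emph{$(L,\lmax)$-torn-paper code} if no two of its
codewords have a common $(L,\lmax)$-segmentation. The single-strand
case is $k=1$.

Throughout, $n\to\infty$ and $k=k(n)\geq1$ satisfies $\log k=o(n)$. In
particular, $\log N=o(n)$. Implied constants may depend on $q$ and on
the fixed parameter $a$. Running time is measured in the usual
random-access model, with unit-cost arithmetic on integers of
$O(\log N)$ bits.

We begin with the upper bound. It follows from the counting argument
of~\cite[Lem.~1]{BMYY}, which we give in a shortened form.

\begin{lemma}\label{lem:count}
Let $L\leq n$ and $M=k\lfloor n/L\rfloor$. Every
$(L,\lmax)$-torn-paper code $\cC\subseteq\cX_{n,k}$ satisfies
\[
  \log|\cC|\leq N-M\bigl(\min\{\log M,L\}-\log(2e)\bigr).
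\]
\end{lemma}
\begin{IEEEproof}
Cut every strand after each $L$ symbols. The outcome is determined by
a multiset of $M$ strings of length $L$ and the $N-ML$ leftover
symbols. Distinct codewords have distinct outcomes, so
$M!\geq(M/e)^M$ gives
\[
  |\cC|\leq\frac{(q^L+M)^M}{M!}\,q^{N-ML}
  \leq q^N\left(\frac{e}{M}+\frac{e}{q^L}\right)^{M}.
\]
The sum in parentheses is at most $2e/\min\{M,q^L\}$.
\end{IEEEproof}

\begin{corollary}\label{cor:upper}
If $L=(a+o(1))\log N$ with $a\geq1$, then every
$(L,\lmax)$-torn-paper code has rate at most $1-1/a+o(1)$.
\end{corollary}
\begin{IEEEproof}
As $L=o(n)$, we have $M=(1-o(1))N/L$ and
$\min\{\log M,L\}=(1-o(1))\log N$. Lemma~\ref{lem:count} yields
$\log|\cC|\leq(1-1/a+o(1))N$, whereas
$\log|\cX_{n,k}|=(1-o(1))N$ by~\eqref{eq:space}.
\end{IEEEproof}

\section{Construction of Torn-paper Codes}\label{sec:cons}

\subsection{Related works: pilots, markers and indices}

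The scheme of~\cite{ShoVah} interleaves the data with a de~Bruijn
\emph{pilot} sequence, and restricts the data so that it shares no
long segment with the pilot. In the adversarial channel this attains
the optimal rate for integer $a$, but the argument is not accompanied
by an efficient encoder~\cite[Sec.~III-A]{BMYY}. Liu and
Raviv~\cite{LiuRavA} make the pilot recognizable by placing zero-run
markers in it, after applying run-length-limited (RLL) encoders to
both the pilot and the data.

The closest work is the index-based construction
of~\cite[Sec.~III-B]{BMYY}. There, a block of length $L$ consists of
an index, a marker and data. The index is a Gray codeword, extended by
a parity symbol and stuffed with ones. The data passes through an RLL
encoder taken from~\cite{LevYaa,YBMY}. The decoder also treats markers
that wrap around a segment, and recognizes a special final block. From
this construction we keep the use of one marker and one index per
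block, the reading of an index from parts of two adjacent blocks, the
consecutive numbering of blocks across strands, and the absence of
data at the end of each strand.

Our other ingredients also have a history. Synchronization by a
reserved pattern goes back at least to Gilbert~\cite{Gilbert}, and
markers alternate with counters in the positioning sequences
of~\cite{BerKop,Chee}. Synchronization by fixing some coordinates and
leaving the others free is due to Levenshtein~\cite{Lev}. Tsunoda and
Fujiwara~\cite{TsuFuj} combine it with a frame number to locate
segments about two frames long. Identity~\eqref{eq:counter} below,
which replaces the Gray code and parity symbol, is the reason that
words listed in lexicographic order form a \emph{perfect
necklace}~\cite{ABFY}. The step that we have not found in earlier work
is the use of the index digits themselves to break the zero runs of
unencoded data.

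\subsection{Template-based construction}

A \emph{template} is a string over $\Sigma\cup\{\hole\}$. The symbol
$\hole$ is a \emph{hole}, and a \emph{filling} is any string obtained
by replacing each hole with an arbitrary symbol of $\Sigma$.

\begin{definition}\label{def:template}
Take integers $b\geq2$, $d\geq1$ and $0\leq g_0,\ldots,g_{d-1}\leq g$,
and put
\[
  Q=q^b-1,\qquad f=g+2b .
\]
For $v\in[Q]$, the \emph{digit word} $\bfw(v)\in\Sigma^b$ is the
base-$q$ expansion of $v+1$. It is never all-zero. For $i\in[Q^d]$
with base-$Q$ digits $i_0,\ldots,i_{d-1}$, most significant first,
\emph{block} $i$ is
\[
  \bftau_i=0^f1\circ\bfw(i_0)\,\hole^{g_0}\circ\cdots\circ
  \bfw(i_{d-1})\,\hole^{g_{d-1}} .
\]
Its prefix $0^f1$ is its \emph{marker}. Let $P$ be the common length
of the blocks, and let
$\bftau=\bftau_0\circ\bftau_1\circ\cdots\circ\bftau_{Q^d-1}$.
\end{definition}

The next two lemmas show that a segment slightly longer than a block
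reveals its location, however the holes are filled.

\begin{lemma}\label{lem:marker}
In any filling of $\bftau$, the only occurrences of $0^f1$ are the
markers.
\end{lemma}
\begin{IEEEproof}
After its marker, a block consists of $d$ parts of length at most
$g+b$, each starting with a digit word. Any $f=(g+b)+b$ consecutive
symbols there include a whole digit word, so they are not all zero.
Hence the zeros of an occurrence of $0^f1$ must overlap some marker,
necessarily in one of its zeros. The occurrence and that marker both
end at the first nonzero symbol after the overlap, so they coincide.
\end{IEEEproof}

\begin{lemma}\label{lem:locate}
Let $\bfu$ be a segment of length $P+f$ of any filling of $\bftau$.
Its location $p$ can be computed from $\bfu$ alone, using $O(P)$
arithmetic operations.
\end{lemma}
\begin{IEEEproof}
Write $p=iP-s$ with $s\in[P]$. The marker of block $i$ occupies
locations $s,\ldots,s+f$ of $\bfu$. By Lemma~\ref{lem:marker}, we find
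$s$ as the location of the first occurrence of $0^f1$ in $\bfu$.

Let $o_j$ be the location of the $j$th digit word within a block. A
digit word starts at location $(s+o_j)\bmod P$ of $\bfu$, and it lies
wholly in $\bfu$ because $b\leq f$. It gives the $j$th digit of $i$ if
$s+o_j<P$, and the $j$th digit of $i-1$ otherwise. The second case
applies to the last $t$ values of $j$, where $t$ is determined by $s$.
We therefore read
\[
  A=\lfloor i/Q^t\rfloor\quad\text{and}\quad B=(i-1)\bmod Q^t ,
\]
an empty list of digits being read as $0$. Then
\begin{equation}\label{eq:counter}
  i=A\,Q^t+\bigl((B+1)\bmod Q^t\bigr),
\end{equation}
and $p=iP-s$. The computation takes one scan of $\bfu$ to find $s$,
and Horner's rule to evaluate $A$ and $B$.
\end{IEEEproof}

\begin{example}
Let $q=b=d=2$ and $g=g_0=g_1=3$. Then $Q=3$, $f=7$, $P=18$ and
$(o_0,o_1)=(8,13)$. The digit words of $0,1,2$ are $01,10,11$, so
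\begin{align*}
  \bftau_2&=00000001\;01\,\hole\hole\hole\;11\,\hole\hole\hole,\\
  \bftau_3&=00000001\;10\,\hole\hole\hole\;01\,\hole\hole\hole.
\end{align*}
Fill all holes with zeros, and suppose that we are given
\[
  \bfu=0\;\underline{11}\;000\;00000001\;\underline{10}\;000\;01\;000\;0 .
\]
The marker is at $s=6$, so $t=1$ and the underlined digit words are
read, at locations $14$ and $1$. They give $A=1$ and $B=2$. Thus $i=3$
and $p=3\cdot18-6=48$.
\end{example}

It remains to fit the template to the channel. Fix $a>1$, let
$L=\lceil a\log N\rceil$, and take
\begin{gather*}
  b=\lceil\log\log N\rceil,\qquad
  d=\left\lceil\frac{\log N}{b}\right\rceil,\qquad
  g=\left\lceil\frac{L}{d}\right\rceil,\\
  m=L-2f-1-db,
\end{gather*}
where $f=g+2b$ as before. Since $\log N\leq db<\log N+b$ and $g=O(b)$,
\begin{equation}\label{eq:m}
  m=L-\log N-O(\log\log N).
\end{equation}
Assume from now on that $n$ is large enough to have $b\geq2$, $m>0$,
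$2d\leq\log N$ and $2L\leq n$. As $m\leq L\leq dg$, we can split $m$
as evenly as possible into integers $g_0,\ldots,g_{d-1}\leq g$. Each
block then has $m$ holes, and $P+f=L$. By Bernoulli's inequality and
$q^b\geq\log N\geq2d$,
\[
  Q^d=q^{bd}(1-q^{-b})^d\geq N(1-dq^{-b})\geq N/2 ,
\]
so the length $PQ^d$ of $\bftau$ is at least $N$.

\begin{construction}\label{cons:main}
Cut the first $N$ symbols of $\bftau$ into $k$ strands of length $n$.
Copy the message, in order, into the holes that lie among the first
$n-L$ locations of their strand, and fill the other holes with zeros.
The codeword is the multiset of the $k$ filled strands. Let $\cC(n,k)$
be the resulting code, and $h$ the length of its messages.
\end{construction}

Together with Corollary~\ref{cor:upper}, the next theorem gives the
main result of~\cite{BMYY}.

\begin{theorem}\label{thm:main}
Let $a>1$, $\log k=o(n)$ and $L=\lceil a\log N\rceil$, where $N=nk$,
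and let $n$ be sufficiently large. For every $\lmax\geq L$, the code
$\cC(n,k)$ is an $(L,\lmax)$-torn-paper code whose encoder and decoder
run in time $O(N)$. Its size is $q^h$, where
\begin{equation}\label{eq:h}
  h\geq k\left(\left\lfloor\frac{n}{L}\right\rfloor-1\right)m
\end{equation}
and $m$ satisfies~\eqref{eq:m}. Consequently,
\begin{equation}\label{eq:red}
  \red(\cC(n,k))\leq
  \frac{N}{a}\left(1+O\left(\frac{\log\log N}{\log N}\right)\right)+2kL,
\end{equation}
and $R(\cC(n,k))\geq1-1/a-o(1)$.
\end{theorem}
\begin{IEEEproof}
The filled strands, in their original order, form a prefix of a
filling of $\bftau$. The decoder locates each received segment of
length at least $L=P+f$ by applying Lemma~\ref{lem:locate} to its
first $L$ symbols, and copies the segment to that location. Any
shorter segment is the last one of its strand, so it contains no
message symbol and is discarded. The whole message can now be read
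from the holes. In particular, distinct messages have no common
segmentation, and $|\cC(n,k)|=q^h$.

The encoder generates $\lceil N/P\rceil$ blocks, in time $O(P)$ each,
and the decoder spends time proportional to the length of each
segment. All integers involved have $O(\log N)$ bits. Both run in time
$O(N)$.

Any $P$ consecutive locations of $\bftau$ contain exactly $m$ holes.
Each strand thus carries at least $\lfloor(n-L)/P\rfloor m$ message
symbols, and $P\leq L$ gives~\eqref{eq:h}. It follows that
\[
  N-h\leq N-k\left(\frac nL-2\right)m\leq N\,\frac{L-m}{L}+2kL .
\]
By~\eqref{eq:space}, the redundancy is at most $N-h$ and the rate is
at least $h/N$. The remaining claims follow from~\eqref{eq:m},
$L\geq a\log N$ and $kL=o(N)$.
\end{IEEEproof}

For $k=1$, the term $2kL$ in~\eqref{eq:red} is absorbed by the error
term, which improves on~\eqref{eq:old}. Lemma~\ref{lem:count}, with
$M=\lfloor n/L\rfloor$ and $\log M=\log n-O(\log\log n)$, gives a
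lower bound of the same form. Hence the least redundancy of a
single-strand code is
\[
  \frac na\left(1\pm O\left(\frac{\log\log n}{\log n}\right)\right),
\]
and Construction~\ref{cons:main} meets this estimate.

The two constructions can also be compared directly, for every $k$.
The code of~\cite{BMYY} has $k(\lfloor n/L\rfloor-1)$ data blocks of
length $L$. Each contains an index of length $I\geq\log(N/L)$, stuffed
with a one in every $f'$ places, and a marker with $f'$ zeros, where
$f'$ is a free parameter. These take at least
$I+I/f'+f'\geq I+2\sqrt I$ symbols, leaving at most
\[
  L-\log N-(2-o(1))\sqrt{\log N}
\]
for the message. For large $n$ this is less than $m$, whatever the
choice of $f'$. By~\eqref{eq:h}, our code is then the larger one, so
every bound on the rate or redundancy achieved by that construction is
achieved by ours as well. This comparison is asymptotic. Our marker
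has about $(a+2)\log\log N$ symbols, and at short lengths the code
of~\cite{BMYY} may have the higher rate.

\section{Conclusion}\label{sec:conc}

The optimal rate of the adversarial torn-paper channel is attained, in
linear time and for one strand or many, by writing the message into
the holes of a fixed template. Scattering the nonzero digits of a
counter makes the markers unique, and a single identity recovers the
counter when a segment straddles two blocks.

We have not treated the error-correcting extensions
of~\cite[Sec.~IV]{BMYY}. Since our decoder locates each segment
separately and the message is stored unchanged, a lost segment only
erases message symbols at known locations, and an erasure code can be
applied directly to the message. It remains to determine the exact
second-order term of the optimal redundancy, which the bounds above
confine to $O(n\log\log n/\log n)$ in absolute value for a single
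strand.

\end{document}
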